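\documentclass[10pt,final,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\step}[2]{\stackrel{\textnormal{#1}}{#2}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\allowdisplaybreaks

\begin{document}

\title{The Number of Messages Needed for\\ Average-Case Interactive Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An encoder observes $X$, a decoder observes $Y$, and the two exchange messages until the decoder knows $X$ with certainty. Orlitsky showed in 1992 that four messages are asymptotically optimal in expected length when $(X,Y)$ is uniform on its support. We show that four messages are also necessary. Over uniform pairs with $H(X|Y)\le h$, the largest expected length is, up to additive constants, $2h+\log h$ with two messages, $2h+\frac12\log h$ with three, and $h+\log h$ with four or more. For non-uniform pairs no fixed number of messages suffices: for every $m$, there are pairs that need at most five bits with $m+1$ messages and arbitrarily many bits with $m$. When $X$ is an $n$-bit string and $m$ is fixed, the largest penalty for using $m$ messages is a factor $n^{1/\lceil m/2\rceil-o(1)}$.
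\end{abstract}


\section{Introduction \& Main Results}

\IEEEPARstart{I}{nteraction} can greatly reduce the cost of sending data to a receiver that already holds related data. The effect is strongest when errors are not tolerated. A one-way encoder must then guard against every value that the receiver's side information might take~\cite{Witsenhausen,AlonOrlitsky}, whereas a receiver that can talk back can say which confusions actually arise. Each change of direction adds delay, however, so one would like to know how many messages are needed to obtain the full benefit.

For the \emph{worst-case} number of bits, two messages are always within a factor of about four of the optimum~\cite{OrlitskyI}. This paper concerns the \emph{expected} number of bits, for which the basic result is due to Orlitsky~\cite{OrlitskyAvg}. If the source $X$ and side information $Y$ are uniformly distributed on their support, then a protocol with four messages uses $H(X|Y)+O(\log (H(X|Y)+2))$ bits on average. No protocol uses fewer than $H(X|Y)$, so four messages are asymptotically optimal for such pairs.

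This result leaves two questions, both of which, to the best of our knowledge, have remained open.
\begin{itemize}
\item \emph{Uniform pairs:} Are three messages already asymptotically optimal?
\item \emph{Arbitrary pairs:} Is some fixed number of messages asymptotically optimal, or at least optimal within a constant factor?
\end{itemize}
We answer both in the negative, and we quantify the loss. For uniform pairs, we find the largest possible cost of $m$ messages, for every $m\ge2$, to within an additive constant. Three messages can cost twice as much as four. For arbitrary pairs, we show that each additional message can give an unbounded saving, and we find the exponent with which the penalty for $m$ messages grows in the length of the source.

Section~\ref{Sec:Prelim} defines the model, and Section~\ref{Sec:Results} states the results and relates them to earlier work. Sections~\ref{Sec:Three} to~\ref{Sec:LemAch} treat three-message protocols, which are the main step for uniform pairs. The theorems are proved in Sections~\ref{Sec:T1} to~\ref{Sec:T4Ach}.


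\section{Preliminaries}\label{Sec:Prelim}

\subsection{Notation}

All alphabets are finite, $\log$ has base two, and $(u)^+:=\max\{u,0\}$. The \emph{density} of $\set A\subseteq\set X$ is $|\set A|/|\set X|$.

We use three elementary bounds. Comparing an integer-valued random variable $U$ with the pmf $2^{-|u|}/3$ gives
\begin{equation}\label{Eqn:Ent1}
H(U)\le \E|U|+2 .
\end{equation}
If $U$ takes values in $\{1,2,\ldots\}$, comparing it with a geometric pmf gives
\begin{equation}\label{Eqn:Ent2}
H(U)\le\log\big(e\,\E U\big).
\end{equation}
Finally, since $2^{s-3}-2s\ge-6$ for all integers $s\ge1$,
\begin{equation}\label{Eqn:Barrier}
d+2^{-d-3}\ge|d|-6\quad\text{for all integers }d.
\end{equation}

\subsection{Source and Protocol Setup}

A \emph{pair} $(X,Y)$ has a pmf $p$ on $\set X\times\set Y$ that is known to both terminals. It is \emph{uniform} if $p$ is constant on its support.

A \emph{protocol} is a finite binary tree. Each internal node belongs to the encoder or to the decoder and carries a map from its owner's alphabet to $\{0,1\}$. The owner sends the value of this map, and both terminals move to the corresponding child. The leaf reached on input $(x,y)$ is the \emph{transcript} $\Pi(x,y)$, and its depth is $|\Pi(x,y)|$. We write $\Pi:=\Pi(X,Y)$. All protocols are \emph{zero-error}:
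\begin{equation}\label{Eqn:ZeroError}
x\ne x',\quad p(x,y)>0,\quad p(x',y)>0\quad\Longrightarrow\quad \Pi(x,y)\ne\Pi(x',y).
\end{equation}
A \emph{message} is a maximal run of consecutive bits sent by one terminal.

\begin{definition}
$C_m(X|Y)$ is the infimum of $\E|\Pi|$ over all protocols that have at most $m$ messages on every path. $C_\infty(X|Y)$ is the infimum over all protocols.
\end{definition}

Two standard facts are used throughout. First, $\E|\Pi|\ge H(\Pi)$, because the transcripts are prefix-free. Second, the inputs in $\set X\times\set Y$ that pass through a given node form a \emph{rectangle} $\set A\times\set B$.

\subsection{The Ambiguity Profile}

The decoder's \emph{ambiguity set} is $\set S(y):=\{x:p(x,y)>0\}$. Let
\begin{equation*}
L:=\big\lceil\log|\set S(Y)|\big\rceil ,
\end{equation*}
and call the pmf $P$ of $L$ the \emph{profile} of the pair. A uniform pair has $H(X|Y)=\E\log|\set S(Y)|$, and hence
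\begin{equation}\label{Eqn:HL}
\E L-1\le H(X|Y)\le\E L .
\end{equation}


\section{Limits of Average-Case Interaction}\label{Sec:Results}

\subsection{Uniform Pairs}

For a profile $P$, with $L\sim P$, and an integer $a\ge0$, let
\begin{equation*}
\varphi_P(a):=a+2\,\E(L-a)^++H\big((L-a)^+\big).
\end{equation*}
Define
\begin{equation*}
F_m(P):=
\begin{cases}
2\,\E L+H(L), & m=2,\\
\min_{a\ge0}\varphi_P(a), & m=3,\\
\E L+H(L), & 4\le m\le\infty .
\end{cases}
\end{equation*}

\begin{theorem}\label{Thm:Profile}
Let $P$ be a finitely supported pmf on the nonnegative integers.
\begin{enumerate}
\item[(i)] Every pair with profile $P$ satisfies $C_m(X|Y)\le F_m(P)+13$ for $2\le m\le\infty$.
\item[(ii)] If $P$ takes rational values, then there is a uniform pair with profile $P$ and $H(X|Y)=\E L$ that satisfies $C_m(X|Y)\ge F_m(P)-30$ for all $2\le m\le\infty$.
\end{enumerate}
\end{theorem}

Theorem~\ref{Thm:Profile} is proved in Section~\ref{Sec:T1}. Optimising over the profile answers the first question. Let $W_m(h)$ be the supremum of $C_m(X|Y)$ over all uniform pairs with $H(X|Y)\le h$.

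\begin{theorem}\label{Thm:Uniform}
For $h\ge2$,
\begin{equation*}
W_m(h)=
\begin{cases}
2h+\log h+O(1), & m=2,\\
2h+\tfrac12\log h+O(1), & m=3,\\
h+\log h+O(1), & 4\le m\le\infty,
\end{cases}
\end{equation*}
where each $O(1)$ term is bounded in magnitude by an absolute constant. In particular, four is the least number of messages that is asymptotically optimal for all uniform pairs.
\end{theorem}

Theorem~\ref{Thm:Uniform} is proved in Section~\ref{Sec:T2}.

\begin{remark}
It is classical that $W_1(h)=\infty$ for $h\ge1$. If $Y$ is a uniformly chosen two-element subset of $\set X$ and $X$ is a uniformly chosen element of $Y$, then a single message must identify $X$ within all of $\set X$~\cite{OrlitskyI}.
\end{remark}

\subsection{Example for Theorem~\ref{Thm:Profile}}

Let $L=\ell$ with rational probability $\theta$, and let $L=0$ otherwise. The entropy terms are at most one, and $a+2\theta(\ell-a)$ is affine on $0\le a\le\ell$. The pair in Theorem~\ref{Thm:Profile}(ii) therefore has $H(X|Y)=\theta\ell$ and
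\begin{equation*}
C_2=2\theta\ell+O(1),\qquad
C_3=\min\{2\theta,1\}\,\ell+O(1),\qquad
C_4=\theta\ell+O(1).
\end{equation*}
When $\theta=1$, three messages do as well as four. When $\theta\le1/2$, they do no better than two. In general
\begin{equation*}
a+2\,\E(L-a)^+=\E L+\E|L-a| ,
\end{equation*}
so, to first order, the price of using three messages is the mean absolute deviation of $L$ from its median.

\subsection{Arbitrary Pairs}

The next theorem answers the second question. It shows that $C_m$ is not bounded by any function of $C_{m+1}$.

\begin{theorem}\label{Thm:Hierarchy}
For every $m\ge1$ and $C\ge1$ there is a pair, with a symmetric pmf and uniform marginals, such that
\begin{equation*}
C_{m+1}(X|Y)\le5\quad\text{and}\quad C_m(X|Y)\ge C.
\end{equation*}
\end{theorem}

Theorem~\ref{Thm:Hierarchy} is proved in Sections~\ref{Sec:T3Con} and~\ref{Sec:T3Ach}. To measure the loss in terms of the source length, let
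\begin{equation*}
R_m(n):=\sup\left\{\frac{C_m(X|Y)}{C_\infty(X|Y)+1}\ :\ |\set X|\le2^n\right\}.
\end{equation*}

\begin{theorem}\label{Thm:Ratio}
There is an absolute constant $c>0$ such that, for all $m\ge1$ and $n\ge2$, with $k:=\lceil m/2\rceil$,
\begin{equation*}
\frac ck\left(\frac n{\log n}\right)^{1/k}\le R_m(n)\le24\,n^{1/k}.
\end{equation*}
\end{theorem}

Theorem~\ref{Thm:Ratio} is proved in Sections~\ref{Sec:T4Con} and~\ref{Sec:T4Ach}.

\begin{remark}
Theorem~\ref{Thm:Ratio} determines the exponent of $n$ for each fixed $m$. It also shows that $O(\log n)$ messages suffice for a constant-factor guarantee, and that $\Omega(\log n/\log\log n)$ are necessary. We do not close the remaining factor of order $k(\log n)^{1/k}$.
\end{remark}

\subsection{Other Work}

The closest earlier work is~\cite{OrlitskyAvg}. The protocols in Theorem~\ref{Thm:Profile}(i) follow its design and that of~\cite{OrlitskyI}: hash the source down to a list, and then let the decoder select a hash function that is injective on the list, as in~\cite{FKS}. Our contribution on the achievability side is the accounting up to an additive constant. The main new ingredient is the converse. At its core is the birthday estimate behind lower bounds for perfect hashing~\cite{FredmanKomlos}, which we adapt to variable-length messages that follow an arbitrary first message.

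Much more is known about worst-case length. Two messages need at most $4t+3$ bits when the optimum is $t$~\cite{OrlitskyI}, but neither two nor three messages are asymptotically optimal~\cite{OrlitskyII,ZhangXia}. Four messages attain the optimal amortised worst-case rate~\cite{NOS}. These statements do not transfer to expected length, and Theorem~\ref{Thm:Hierarchy} shows that the first has no average-case counterpart. Zero-error coding of memoryless sources with feedback is studied in~\cite{BakshiEffros}.

When errors are allowed, hashing in increments achieves $H(X|Y)$ up to lower-order terms~\cite{BravermanRao,Kozachinskiy}. Buhrman, Kouck\'y and Vereshchagin~\cite{BKV} study the trade-off between rounds and communication in a bounded-error model in which Kolmogorov complexity replaces entropy. Theirs is the closest precedent for Theorem~\ref{Thm:Ratio}, and the idea of hiding the amount of missing information among many scales comes from this line of work. In the zero-error model the decoder must also \emph{certify} its answer. Our lower bound builds short certificates into the source, and our upper bound first guesses and then certifies, a pattern also used by Braverman and Minzer~\cite{BravermanMinzer}. The proof of Theorem~\ref{Thm:Hierarchy} removes one message at a time, in the spirit of round elimination~\cite{MNSW}.


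\section{Three-Message Protocols and List Resolution}\label{Sec:Three}

\subsection{Setup and Main Lemma}

A final message from the decoder does not help it to decode, so we may delete such a message without violating~\eqref{Eqn:ZeroError} or increasing the length. Every protocol with at most three messages then takes the form $\Pi=(M_1,M_2,M_3)$, where
\begin{equation}\label{Eqn:EDE}
M_1=f_1(X),\qquad M_2=f_2(Y,M_1),\qquad M_3=f_3(X,M_1,M_2),
\end{equation}
and some messages may be empty. A protocol with at most two messages takes this form with $M_1$ empty.

The hard pairs are as follows.

\begin{definition}
Let $P$ be a rational profile whose largest support point is $\ell^*$, and let $\set X:=\{1,\ldots,N\}$ with $N:=4^{\ell^*}$. For $\ell$ in the support of $P$, choose positive integers $n_\ell$ such that $n_\ell\,2^\ell\binom N{2^\ell}$ is proportional to $P(\ell)$. Let $\set Y$ consist of all $(\set T,u)$ with $\set T\subseteq\set X$, $|\set T|=2^\ell$ and $1\le u\le n_\ell$, for such $\ell$. The \emph{subset pair} of $P$ is uniform on $\{(x,(\set T,u)):x\in\set T\}$.
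\end{definition}

The subset pair has profile $P$ and $H(X|Y)=\E L$. Moreover, $X$ is uniform on $\set X$ and independent of $L$.

\begin{lemma}\label{Lem:Three}
\
\begin{enumerate}
\item[(i)] For every pair with profile $P$ and every integer $a\ge0$, there is a protocol of the form~\eqref{Eqn:EDE} in which $M_1$ has $a$ bits and $\E|\Pi|\le\varphi_P(a)+13$.
\item[(ii)] Consider any protocol of the form~\eqref{Eqn:EDE} for the subset pair of $P$. Let $\beta$ be the density of the \emph{bin} $f_1^{-1}(M_1)$, and let $A:=\lfloor\log(1/\beta)\rfloor$. Then $H(\Pi)\ge\E\,\varphi_P(A)-30$.
\end{enumerate}
\end{lemma}

\subsection{Discussion}

A first message of $a$ bits leaves the decoder with a list of about $2^{(L-a)^+}$ candidates. The decoder must then commit to a final message that separates \emph{all} of them, because it will not be able to report a collision. By the birthday paradox, this costs two bits for each bit of remaining uncertainty. Bits in the first message are thus twice as effective as bits in the third, but they have to be sent before the encoder knows $L$. A fourth message removes the dilemma by announcing $L$ at the outset.


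\section{Proof of Lemma~\ref{Lem:Three} --- Converse}\label{Sec:LemCon}

\subsection{Sampling}

Write $Y=(\set T,u)$ and condition on $L=\ell$. List the elements of $\set T$ as $Z_1,\ldots,Z_{2^\ell}$, with $Z_1=X$ and the others in random order. This sequence is distributed as iid uniform draws from $\set X$, conditioned on being distinct. The conditioning event has probability at least $1-4^\ell/(2N)\ge1/2$, whatever the value of $Z_1$. Hence, for every nonnegative function $\psi$,
\begin{equation}\label{Eqn:IID}
\E\big[\psi(Z_1,\ldots,Z_{2^\ell})\,\big|\,L=\ell\big]\le2\,\E_{\mathrm{iid}}\big[\psi(Z_1,\ldots,Z_{2^\ell})\big],
\end{equation}
and the same bound holds conditionally on $Z_1$.

\subsection{Cells}

Given $(M_1,M_2)$, the map $f_3(\cdot,M_1,M_2)$ partitions the bin into \emph{cells}. Any element of $\set T$ in the bin, paired with the same $Y$, produces the same first two messages. It follows from~\eqref{Eqn:ZeroError} that \emph{no cell contains two elements of $\set T$}.

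Let $\alpha$ be the density of the cell containing $X$, and call a cell \emph{heavy} if its density is at least $\alpha$. Let $V$ be the number of elements of $\set T$ in the bin, and let $K$ be the number in heavy cells, so that $1\le K\le V$. Define the integers
\begin{equation*}
R:=\lfloor\log(1/\alpha)\rfloor,\qquad J:=\lfloor\log K\rfloor,\qquad B:=(L-A)^+,\qquad D:=R-A-2J .
\end{equation*}
The heavy cells, and the quantities $\alpha$, $\beta$, $A$ and $R$, are functions of $\Pi$.

\subsection{The Number of Candidates in Heavy Cells}

We first show that
\begin{equation}\label{Eqn:JB}
\E|J-B|\le6 .
\end{equation}
Given $(Y,M_1)$, the cells are fixed and $X$ is uniform on the $V$ elements of $\set T$ in the bin. Order these elements by decreasing cell density. If $X$ is the $i$-th of them, then $K\ge i$. Therefore
\begin{equation}\label{Eqn:VK}
\E\big[\log(V/K)\,\big|\,Y,M_1\big]\le\frac1V\log\frac{V^V}{V!}\le\log e .
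\end{equation}

Now condition on $(X,L)$ instead. Each other element of $\set T$ lies in the bin with probability at most $\beta\le2^{-A}$, so
\begin{equation*}
\E[V\,|\,X,L]\le1+2^{L-A}\le2^{B+1}.
\end{equation*}
Under iid sampling, $V-1$ is binomial with parameters $2^L-1$ and $\beta$. By~\eqref{Eqn:IID},
\begin{equation*}
\E[1/V\,|\,X,L]\le2\,\frac{1-(1-\beta)^{2^L}}{2^L\beta}\le2^{A-L+2}.
\end{equation*}
Since also $V\ge1$, we have $\E[2^B/V]\le4$. Jensen's inequality now gives
\begin{equation}\label{Eqn:VB}
\E|\log V-B|\le\log\E\big[V2^{-B}+2^B/V\big]\le\log6 .
\end{equation}
Adding~\eqref{Eqn:VK}, \eqref{Eqn:VB} and $|J-\log K|\le1$ proves~\eqref{Eqn:JB}.

\subsection{The Probability of a Transcript}

Fix a transcript $\tau$ of positive probability, which fixes $\alpha$, $\beta$ and the heavy cells. The event $\{\Pi=\tau,\,J=j\}$ implies three things: $Z_1$ lies in a specified cell of density $\alpha$; at least $2^j-1$ of the other $Z_i$ lie in heavy cells; and no cell is hit twice.

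Under iid sampling, the first requirement has probability $\alpha$. Condition on it, and on the set of indices $i\ge2$ for which $Z_i$ lies in a heavy cell. These draws are independent and uniform on the union of the heavy cells, and each heavy cell has conditional probability at least $\alpha/\beta$. The $s$-th draw must avoid $s$ occupied heavy cells, which it does with probability at most $e^{-s\alpha/\beta}$. Multiplying over $s=1,\ldots,2^j-1$ and using~\eqref{Eqn:IID},
\begin{equation}\label{Eqn:Birthday}
\Pr[\Pi=\tau,\,J=j\,|\,L=\ell]\le2\alpha\exp\left(-\frac{2^j(2^j-1)\,\alpha}{2\beta}\right).
\end{equation}
Consequently,
\begin{align}
H(\Pi,J\,|\,L)
&\step{a}{\ge}\E\left[R-1+\frac{(4^J-1)\,\alpha}{4\beta}\right]\notag\\
&\step{b}{\ge}\E\big[A+2J+D+2^{-D-3}\big]-2\notag\\
&\step{c}{\ge}\E[A+2J]+\E|D|-8 .\label{Eqn:CondEnt}
\end{align}
Notes:
\begin{enumerate}
\item[a.] apply~\eqref{Eqn:Birthday}, with $\log e\ge1$ and $2^j(2^j-1)\ge(4^j-1)/2$;
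\item[b.] use $2^{A-R-1}\le\alpha/\beta\le1$ and the definition of $D$; and
\item[c.] apply~\eqref{Eqn:Barrier}.
\end{enumerate}

\subsection{The Information Revealed About $L$}

The variable $A$ is a function of $\Pi$. It is also a function of $X$, and so it is independent of $L$. Hence
\begin{align}
I(L;\Pi,J)&=I(L;\Pi,J\,|\,A)\notag\\
&\step{a}{\ge}H(B|A)-H(B\,|\,\Pi,J)\notag\\
&\ge H(B|A)-H(J-B)\notag\\
&\step{b}{\ge}H(B|A)-8,\label{Eqn:Info}
\end{align}
where (a) holds because $B$ is a function of $(L,A)$, and (b) follows from~\eqref{Eqn:Ent1} and~\eqref{Eqn:JB}. Finally,
\begin{align*}
H(\Pi)&=H(\Pi,J\,|\,L)+I(L;\Pi,J)-H(J|\Pi)\\
&\step{a}{\ge}\E[A+2J]+H(B|A)-18\\
&\step{b}{\ge}\E[A+2B]+H(B|A)-30\\
&\step{c}{=}\E\,\varphi_P(A)-30 .
\end{align*}
Notes:
\begin{enumerate}
\item[a.] use~\eqref{Eqn:CondEnt}, \eqref{Eqn:Info} and $H(J|\Pi)=H(D|\Pi)\le\E|D|+2$;
\item[b.] use~\eqref{Eqn:JB}; and
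\item[c.] $A$ and $L$ are independent.\hfill$\blacksquare$
\end{enumerate}


\section{Proof of Lemma~\ref{Lem:Three} --- Achievability}\label{Sec:LemAch}

\subsection{Code Construction}

Generate random tables $G_0,G_1,G_2,\ldots$, each of which assigns to every $x\in\set X$ a sequence of fair bits. All of these bits are independent of one another and of $(X,Y)$. Let $B:=(L-a)^+$, and fix a prefix code for $B$ with expected length at most $H(B)+1$.

\subsection{Encoding and Decoding}

The encoder sends the first $a$ bits of $G_0(X)$. The decoder forms the list $\set L$ of all $x\in\set S(Y)$ that agree with these bits, and computes
\begin{equation*}
\Delta:=\big(\lceil\log|\set L|\rceil-B\big)^+ .
\end{equation*}
It finds the least $I\ge1$ such that the first $2(B+\Delta)$ bits of $G_I$ take distinct values on $\set L$. It sends the codeword for $B$, followed by $\Delta+1$ and $I$ in unary. The encoder replies with the first $2(B+\Delta)$ bits of $G_I(X)$. Since $X\in\set L$, this reply identifies $X$.

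\subsection{Expected Length}

We have $\E\big[\,|\set L|\ \big|\,X,Y\big]\le1+2^{L-a}\le2^{B+1}$. For $j\ge1$, Markov's inequality gives
\begin{equation*}
\Pr[\Delta\ge j]=\Pr\big[\,|\set L|>2^{B+j-1}\big]\le\min\{1,2^{2-j}\},
\end{equation*}
and so $\E\Delta\le3$. Because $|\set L|\le2^{B+\Delta}$, each table $G_i$ with $i\ge1$ independently has a collision on $\set L$ with probability at most $1/2$. Thus $\E I\le2$. The expected number of bits sent after the codeword for $B$ is therefore
\begin{equation}\label{Eqn:Resolve}
\E\big[(\Delta+1)+I+2(B+\Delta)\big]\le2\,\E B+12,
\end{equation}
and the expected total is at most $\varphi_P(a)+13$.

With probability one, $I$ is finite for all of the finitely many inputs. We may therefore fix tables for which this holds and for which the expected length does not exceed its average. This gives a deterministic zero-error protocol.\hfill$\blacksquare$


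\section{Proof of Theorem~\ref{Thm:Profile}}\label{Sec:T1}

\subsection{Converse}

Take the subset pair of $P$. For $m=3$ the bound is immediate from Lemma~\ref{Lem:Three}(ii). For $m=2$ the message $M_1$ is empty, so $A=0$, and $\varphi_P(0)=F_2(P)$.

Now consider a protocol with any number of messages. For a leaf $\tau$ with rectangle $\set A\times\set B$, let $\alpha$ be the density of $\set A$. If $\Pi=\tau$, then $X\in\set A$ and, by~\eqref{Eqn:ZeroError}, no other element of $\set T$ lies in $\set A$. It follows from~\eqref{Eqn:IID} that
\begin{equation*}
\Pr[\Pi=\tau\,|\,L=\ell]\le2\alpha(1-\alpha)^{2^\ell-1}\le2\alpha\exp\big(1-\alpha2^\ell\big).
\end{equation*}
Let $D:=\lfloor\log(1/\alpha)\rfloor-L$, with $\alpha$ evaluated at the leaf $\Pi$. By~\eqref{Eqn:Barrier},
\begin{equation*}
H(\Pi|L)\ge\E\big[L+D+2^{-D-1}\big]-3\ge\E L+\E|D|-9 .
\end{equation*}
Also $H(L|\Pi)=H(D|\Pi)\le\E|D|+2$. Hence
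\begin{equation*}
H(\Pi)=H(L)+H(\Pi|L)-H(L|\Pi)\ge\E L+H(L)-11 .
\end{equation*}

\subsection{Achievability}

For $m=2$ use Lemma~\ref{Lem:Three}(i) with $a=0$, and for $m=3$ use it with the minimising $a$. For $m\ge4$, the decoder first sends $L$, using at most $H(L)+1$ bits on average. The terminals then run the protocol of Section~\ref{Sec:LemAch} with $a=L$. Now $B=0$ need not be sent, and~\eqref{Eqn:Resolve} bounds the total by $H(L)+1+\E L+12$.\hfill$\blacksquare$


\section{Proof of Theorem~\ref{Thm:Uniform}}\label{Sec:T2}

\subsection{Converse}

Let $n:=\lfloor h\rfloor$. We apply Theorem~\ref{Thm:Profile}(ii) to profiles with mean $n$. For $m\ne3$, take $L$ uniform on $\{0,1,\ldots,2n\}$, so that $H(L)=\log(2n+1)$.

For $m=3$, let $M:=4n-1$. Let $L=0$ with probability $1/2$, and otherwise let $L$ be uniform on $\{1,\ldots,M\}$. For $0\le a\le M$,
\begin{equation*}
a+2\,\E(L-a)^+=2n+\frac{a(a-1)}{2M}
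\quad\text{and}\quad
H\big((L-a)^+\big)\ge\frac{M-a}{2M}\log(2M).
\end{equation*}
Minimising the resulting quadratic in $a$ gives
\begin{equation*}
\varphi_P(a)\ge2n+\tfrac12\log(2M)-\frac{(1+\log(2M))^2}{8M}\ge2h+\tfrac12\log h-O(1).
\end{equation*}
For $a>M$ we have $\varphi_P(a)=a>\varphi_P(M)$, so the same bound holds.

\subsection{Achievability}

By~\eqref{Eqn:HL}, $\E L\le h+1$. For $m\ne3$, apply Theorem~\ref{Thm:Profile}(i) with the bound $H(L)\le\log(e(h+2))$ from~\eqref{Eqn:Ent2}.

For $m=3$, choose an integer $a$ with $\theta:=\Pr[L>a]\le1/2\le\Pr[L\ge a]$. Then $\E L\ge a/2+\E(L-a)^+$, so
\begin{equation*}
a+2\,\E(L-a)^+\le2(h+1).
\end{equation*}
If $\theta=0$, the entropy term in $\varphi_P(a)$ vanishes. Otherwise, given $L>a$, the variable $L-a$ has mean at most $(h+1)/\theta$, and~\eqref{Eqn:Ent2} gives
\begin{equation*}
H\big((L-a)^+\big)\le1+\theta\log\frac{e(h+1)}\theta\le\tfrac12\log h+O(1).
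\end{equation*}
Theorem~\ref{Thm:Profile}(i) completes the proof.\hfill$\blacksquare$


\section{Proof of Theorem~\ref{Thm:Hierarchy} --- Converse}\label{Sec:T3Con}

\subsection{Source Construction}

Let $q:=m+1$ and $\eta_0:=1$. For $k=1,\ldots,q$, define in turn
\begin{equation*}
b_k:=\left\lceil\log\frac8{\eta_{k-1}}\right\rceil,\quad
t_k:=1+\sum_{i=1}^k(2b_i+1),\quad
n_k:=\left\lceil\frac{2^{k+2}\,C\,t_k}{\eta_{k-1}}\right\rceil,\quad
\eta_k:=\eta_{k-1}^2\,2^{-n_k-5}.
\end{equation*}
Thus $3=b_1\le b_2\le\cdots\le b_q$.

Both $X$ and $Y$ consist of $q$ blocks, and the $k$-th block has $b_k$ bits. For $0\le k\le q$, let $Q_k$ be the uniform pmf on those $(x,y)$ that differ in each of the first $k$ blocks and agree in all later blocks. Each $Q_k$ is symmetric and has uniform marginals. Let $p:=\sum_{k=0}^q\delta_kQ_k$, where
\begin{equation*}
\delta_{k-1}:=\frac{2^{-k}}{t_k}\ \ (2\le k\le q),\qquad \delta_q:=\frac{2^{-q-1}}{t_q},
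\end{equation*}
and $\delta_0\ge1/2$ is the remaining mass. In particular, $\delta_{k-1}\ge2^{-k}/t_k$ for all $1\le k\le q$.

\subsection{Passing from $Q_{k-1}$ to $Q_k$}

\begin{lemma}\label{Lem:Spread}
Let $1\le k\le q$, $\set B\subseteq\set Y$ and $\sigma(x):=Q_k[Y\in\set B\,|\,X=x]$. For every $\epsilon>0$,
\begin{equation*}
Q_{k-1}\big[Y\in\set B,\ \sigma(X)\le\epsilon\big]\le\epsilon+2^{-b_k}.
\end{equation*}
The same holds with the roles of $X$ and $Y$ exchanged.
\end{lemma}

\begin{IEEEproof}
Condition on all blocks of $X$ except the $k$-th. The corresponding blocks of $Y$ have the same conditional law under $Q_{k-1}$ and $Q_k$, and they are independent of the two $k$-th blocks. Let $\gamma(v)$ be the probability that these blocks of $Y$, completed by the $k$-th block $v$, form an element of $\set B$. Let $\bar\gamma$ be the average of $\gamma$ over all $v$.

The value $\sigma(x)$ is the average of $\gamma$ over all $v$ other than the $k$-th block of $x$. Hence $\sigma(x)\ge\bar\gamma-2^{-b_k}$. If $\bar\gamma>\epsilon+2^{-b_k}$, the event in question is therefore empty. Otherwise, its conditional probability under $Q_{k-1}$ is at most that of $\{Y\in\set B\}$, which is $\bar\gamma\le\epsilon+2^{-b_k}$.
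\end{IEEEproof}

\subsection{Removing One Message at a Time}

Suppose that a protocol with at most $m$ messages has $\E|\Pi|\le C$. Its expected length under $Q_{k-1}$ is at most $C/\delta_{k-1}$, so Markov's inequality gives
\begin{equation}\label{Eqn:Markov}
Q_{k-1}\big[\,|\Pi|>n_k\big]\le\eta_{k-1}/4 .
\end{equation}
If the protocol stops early, regard the remaining messages as empty. We claim that for each $0\le k\le m$ there is a node, reached at the end of the $k$-th message, whose rectangle has $Q_k$-probability at least $\eta_k$.

For $k=0$ take the root. Now let $\set A\times\set B$ be the rectangle found for $k-1$, and write $\eta:=\eta_{k-1}$. Assume that the encoder sends the $k$-th message; the other case is symmetric. Apply Lemma~\ref{Lem:Spread} with $\epsilon=\eta/8$, and use~\eqref{Eqn:Markov}. With $Q_{k-1}$-probability at least $\eta/2$, we have $(X,Y)\in\set A\times\set B$, $\sigma(X)>\eta/8$ and $|\Pi|\le n_k$.

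At the given node, the $k$-th message is a function of $x$ alone. Since $X$ is uniform, the set of $x\in\set A$ that have $\sigma(x)>\eta/8$ and send at most $n_k$ bits has density at least $\eta/2$. There are fewer than $2^{n_k+1}$ such messages, so one of them is sent by a subset of density at least $\eta\,2^{-n_k-2}$. The rectangle at the end of this message still has second factor $\set B$. Its $Q_k$-probability is thus at least
\begin{equation*}
\eta\,2^{-n_k-2}\cdot\eta/8=\eta_k,
\end{equation*}
which proves the claim.

For $k=m$ the node is a leaf, with a rectangle $\set A\times\set B$ of $Q_m$-probability at least $\eta_m$. Apply Lemma~\ref{Lem:Spread} to $\set A$, with the roles exchanged, $k=q$ and $\epsilon=\eta_m/8$. The exceptional event has probability at most $\eta_m/4$. We therefore obtain $(x,y)\in\set A\times\set B$ in the support of $Q_m$, and $x'\in\set A$ with $(x',y)$ in the support of $Q_q$. The last block of $y$ equals that of $x$ and differs from that of $x'$, so $x\ne x'$. Both inputs have positive probability and reach the same leaf, contradicting~\eqref{Eqn:ZeroError}. Hence $C_m(X|Y)\ge C$.\hfill$\blacksquare$


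\section{Proof of Theorem~\ref{Thm:Hierarchy} --- Achievability}\label{Sec:T3Ach}

The terminals alternate, in the order that gives message $q$ to the encoder. Message $1$ is the sender's first block. For $2\le k\le q$, the sender of message $k$ has just received the other terminal's block $k-1$, and compares it with its own.
\begin{itemize}
\item If the blocks agree, it sends $0$ and the protocol stops.
\item If they differ, it sends $1$ followed by its block $k$. When the sender is the encoder, it also sends its block $k-1$.
\end{itemize}
On the support of $p$, agreement in one block implies agreement in all later blocks. If the protocol stops with a $0$ in message $k$, the decoder has received blocks $1,\ldots,k-2$ of $X$ and knows that the others equal its own. If message $q$ begins with a $1$, the decoder has received all of $X$.

The protocol uses four bits under $Q_0$, at most $t_k$ bits under $Q_{k-1}$ for $2\le k\le q$, and at most $t_q$ bits under $Q_q$. Its expected length is at most $4+\sum_{k=2}^{q+1}2^{-k}<5$.\hfill$\blacksquare$


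\section{Proof of Theorem~\ref{Thm:Ratio} --- Converse}\label{Sec:T4Con}

Let
\begin{equation*}
\lambda_0:=\lceil4\log n\rceil,\qquad
\rho:=\big\lfloor(n/(3\lambda_0))^{1/k}\big\rfloor,\qquad
\lambda_j:=\rho^j\lambda_0 .
\end{equation*}
If $\rho<2$, then $(n/\log n)^{1/k}\le30$. The lower bound then follows from $R_m(n)\ge1/2$, which is witnessed by a fair bit without side information. We may thus assume that $\rho\ge2$, and so $n\ge3\lambda_k\ge24k$.

\subsection{Source Construction}

Let $\set X:=\{0,1\}^n$. The side information $Y$ consists of lists $0,1,\ldots,k$. List $j$ has $2^{\lambda_j}$ entries, and all entries are iid uniform on $\set X$. The \emph{tag} of an entry in list $j$ is its prefix of length $3\lambda_j$. Order the entries by list, and then by position within the list. Call an entry \emph{valid} if it does not begin with the tag of any earlier entry. A given entry is invalid with probability at most
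\begin{equation}\label{Eqn:Invalid}
\sum_{j=0}^k2^{\lambda_j}2^{-3\lambda_j}\le2^{1-2\lambda_0}\le1/n .
\end{equation}

To generate $X$, select list $j$ with probability $\delta_j$ proportional to $\rho^{-j}$, so that $\rho^{-j}/2\le\delta_j\le\rho^{-j}$. Then select one of its entries uniformly. If this entry is valid, let $X$ equal it. Otherwise, let $X$ be the first entry of list $0$, which is always valid. The ambiguity set consists exactly of the valid entries.

With unlimited interaction, the encoder reveals the first $3\lambda_0,3\lambda_1,\ldots$ bits of $X$ in stages. After stage $j$, the decoder sends one bit to say whether it has received the tag of a valid entry of list $j$, and the protocol stops if so. By the definition of validity, this first happens at the list containing $X$, and the matching entry is $X$. Hence
\begin{equation}\label{Eqn:Cinf}
C_\infty(X|Y)+1\le1+\sum_{j=0}^k\delta_j(3\lambda_j+j+1)\le1+4(k+1)\lambda_0\le9k\lambda_0 .
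\end{equation}

\subsection{Short Conversations Do Not Reveal the List}

Fix a protocol with at most $m$ messages. The encoder sends at most $k$ of them, and we regard missing messages as empty. Let $\set G_0:=\set X\times\set Y$. For $1\le i\le k$, let $\set G_i$ be the set of inputs in $\set G_{i-1}$ for which
\begin{itemize}
\item the encoder's $i$-th message has at most $\lambda_i/8$ bits, and
\item the decoder's message immediately before it has at most $n$ bits.
\end{itemize}
On $\set G_i$, the encoder's first $i$ messages total at most $\lambda_i/4$ bits. Put $\set E_i:=\set G_{i-1}\setminus\set G_i$, and note that $|\Pi|>\lambda_i/8$ on $\set E_i$.

Let $\Pr_j$ be the law under which $X$ is a uniformly selected entry of list $j$, valid or not, and let $\set V$ be the event that the selected entry is valid. Let $\Pr_*$ be the law under which $X$ is uniform on $\set X$ and independent of $Y$. We claim that
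\begin{equation}\label{Eqn:Hybrid}
\big|\Pr_{i-1}[\set E_i]-\Pr_*[\set E_i]\big|\le\frac2n\ \ (1\le i\le k)
\quad\text{and}\quad
\big|\Pr_k[\set G_k]-\Pr_*[\set G_k]\big|\le\frac2n .
\end{equation}

Fix $i$ and let $t:=\lambda_{i-1}/4$. Associate with each $y$ a table indexed by the binary strings $w$ of length at most $t$. At $w$, the table records the run of bits (possibly empty) that the decoder sends as soon as the encoder's bits so far spell $w$. Runs longer than $n$ bits are replaced by one special symbol. The table determines the sections $\{x:(x,y)\in\set E_i\}$ and $\{x:(x,y)\in\set G_i\}$. As $y$ varies, each of these sections therefore ranges over a fixed family $\set F$ with
\begin{equation*}
\ln(2|\set F|)\le1+(n+1)2^{t+1}\le n\,2^{t+3}.
\end{equation*}

For $j\ge i-1$, the difference between the $\Pr_j$- and $\Pr_*$-probabilities of either event is at most
\begin{align*}
\E\max_{\set A\in\set F}\left|\frac{\#\{\text{entries of list $j$ in }\set A\}}{2^{\lambda_j}}-\frac{|\set A|}{2^n}\right|
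&\step{a}{\le}\sqrt{\frac{\ln(2|\set F|)}{2^{\lambda_j+1}}}\\
&\le2\sqrt n\ 2^{-3\lambda_{i-1}/8}\\
&\step{b}{\le}\frac2n .
\end{align*}
Notes:
\begin{enumerate}
\item[a.] the entries are iid uniform, so Hoeffding's lemma and the maximal inequality for sub-Gaussian variables apply~\cite[Ch.~2]{BLM}; and
\item[b.] $\lambda_{i-1}\ge4\log n$.
\end{enumerate}
This proves~\eqref{Eqn:Hybrid}.

\subsection{Expected Length}

For a given $y$, distinct valid entries must cause the encoder to send distinct bit strings, by~\eqref{Eqn:ZeroError}. At most $2^{\lambda_k/4+1}$ valid entries can therefore lead to $\set G_k$. Together with~\eqref{Eqn:Invalid}, this gives
\begin{equation*}
\Pr_k[\set G_k]\le2^{1-3\lambda_k/4}+1/n\le2/n .
\end{equation*}
The sets $\set E_1,\ldots,\set E_k,\set G_k$ partition $\set X\times\set Y$, so their $\Pr_*$-probabilities sum to one. By~\eqref{Eqn:Invalid} and~\eqref{Eqn:Hybrid},
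\begin{equation*}
\sum_{i=1}^k\Pr_{i-1}[\set E_i\cap\set V]\ge1-\frac{3k+4}n\ge\frac12 .
\end{equation*}
Under the actual source pmf, it follows that
\begin{equation*}
\E|\Pi|\ge\sum_{i=1}^k\delta_{i-1}\,\frac{\lambda_i}8\,\Pr_{i-1}[\set E_i\cap\set V]\ge\frac{\rho\lambda_0}{32}.
\end{equation*}
Dividing by~\eqref{Eqn:Cinf} gives $R_m(n)\ge\rho/(288k)$. The result follows because $\rho\ge\frac1{30}(n/\log n)^{1/k}$.\hfill$\blacksquare$


\section{Proof of Theorem~\ref{Thm:Ratio} --- Achievability}\label{Sec:T4Ach}

Fix a pair with $|\set X|\le2^n$ and any protocol for it, with transcript $\Pi$. Let $\rho:=\max\{2,\lceil n^{1/k}\rceil\}\le2n^{1/k}$ and $\lambda_j:=\rho^j$. Define the lists
\begin{equation*}
\set L_j(y):=\big\{x\in\set S(y):|\Pi(x,y)|\le\lambda_j\big\}.
\end{equation*}
By~\eqref{Eqn:ZeroError} and Kraft's inequality, $|\set L_j(y)|\le2^{\lambda_j}$. Take random tables $G_1,G_2,\ldots$ as in Section~\ref{Sec:LemAch}. The new protocol has $k$ stages, and each stage $j<k$ proceeds as follows.
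\begin{enumerate}
\item The encoder sends the first $2\lambda_j$ bits of $G_j(X)$.
\item If exactly one $\hat x\in\set L_j(Y)$ agrees with these bits, the decoder sends $1$ followed by $\tau:=\Pi(\hat x,Y)$. Otherwise it sends $0$.
\item The encoder sends one bit to say whether a transcript $\tau$ was proposed and $X$ lies in the first factor of its rectangle. If so, the protocol stops.
\end{enumerate}
In stage $k$ the encoder sends $X$ itself, using $n\le\lambda_k$ bits. The bit in step 3 is part of the same message as the start of the next stage, so there are at most $2k-1\le m$ messages.

If the protocol stops in step 3, then $(X,Y)$ lies in the rectangle of $\tau$. Thus $\Pi(X,Y)=\Pi(\hat x,Y)$, and $X=\hat x$ by~\eqref{Eqn:ZeroError}. The protocol is therefore zero-error for every choice of tables.

Stage $j$ uses at most $3\lambda_j+2\le4\lambda_j$ bits. Stage $j+1$ is reached only if $|\Pi|>\lambda_j$ or another member of $\set L_j(Y)$ has the same hash bits as $X$. The latter event has probability at most $2^{-\lambda_j}$. The expected length is hence at most
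\begin{equation*}
4\rho+4\rho\sum_{j\ge1}\lambda_j\Big(\Pr\big[\,|\Pi|>\lambda_j\big]+2^{-\lambda_j}\Big)\le4\rho\big(2\,\E|\Pi|+3\big),
\end{equation*}
where we used $\sum_{j:\lambda_j<s}\lambda_j\le2s$ and $\sum_{s\ge1}s2^{-s}=2$. Fixing tables that do no worse than this average, and taking the infimum over the original protocol, gives
\begin{equation*}
C_m(X|Y)\le12\rho\big(C_\infty(X|Y)+1\big)\le24\,n^{1/k}\big(C_\infty(X|Y)+1\big).
\end{equation*}
\hfill$\blacksquare$


\end{document}
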